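\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Positivstellensatz for real function algebras]
{A short proof of the Positivstellensatz for real function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marshall and Netzer showed that an archimedean quadratic module in an algebra
of real functions certifies positivity on a set, provided the set fills out, or
is dense in, the corresponding space of characters. Their proof rests on
Jacobi's representation theorem. We prove both results from the definitions,
using one identity. It shows that a proper archimedean quadratic module stays
proper when an element is set equal to its greatest lower bound. The argument
needs no semiorderings, no separation theorem and no approximation of square
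roots. For finitely generated algebras it does not need Zorn's lemma either. We
also shorten the proofs that the density hypothesis survives the adjunction of
roots, inverses and piecewise defined functions.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{certificate of positivity} for a function is an algebraic expression
from which its sign can be read off, such as a sum of squares. Putinar \cite{P}
found certificates for positive polynomials in terms of archimedean quadratic
modules, and Jacobi \cite{J} extended this to general commutative rings.
Lasserre and Putinar \cite{LP} studied algebras of non-polynomial functions on
a set $X$. Marshall and Netzer \cite{MN} then isolated the hypothesis that
matters there: positivity on $X$ has to carry over to the real characters of
the algebra.

Once this is granted, the whole difficulty of their theorem lies in Jacobi's
result, which they quote. A simpler proof must therefore simplify that result,
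and this is the aim of the present note.

We use the notation of \cite{MN}. Throughout, $A$ is a commutative
$\mathbb{R}$-algebra with $1$. A subset $Q\subseteq A$ is a \textit{quadratic
module} if it contains $1$ and is closed under addition and under
multiplication by squares. It is \textit{archimedean} if each $a\in A$ admits
an integer $n\ge1$ with $n+a\in Q$. Let $Y=Y_A$ be the set of unital
$\mathbb{R}$-algebra homomorphisms $y\colon A\to\mathbb{R}$, with the coarsest
topology making all the functions $\hat a(y):=y(a)$ continuous. Fix a set $X$
and a unital $\mathbb{R}$-algebra homomorphism $A\to\mathbb{R}^X$,
$a\mapsto\bar a$. Define $m\colon X\to Y$ by $m(x)(a)=\bar a(x)$, and put
$$K_{Q,Y}:=\{y\in Y\mid y(g)\ge0\ \ \forall g\in Q\},\qquad
K_{Q,X}:=m^{-1}(K_{Q,Y}).$$
The two properties in question are that, for every $f\in A$,

\medskip

P1: \ $\bar f>0$ on $K_{Q,X}$ $\Rightarrow$ $f\in Q$,

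\medskip

P2: \ $\bar f\ge0$ on $K_{Q,X}$ $\Rightarrow$ $f+\epsilon\in Q$ for all real
$\epsilon>0$.

\medskip

\begin{thm}[{\cite[Theorem 1.1]{MN}}]\label{main}
Let $Q$ be an archimedean quadratic module of $A$.
\begin{itemize}
\item[(1)] $m(K_{Q,X})=K_{Q,Y}$ implies P1.
\item[(2)] $\overline{m(K_{Q,X})}=K_{Q,Y}$ implies P2.
\end{itemize}
\end{thm}

Neither $A$ nor $Q$ is assumed to be finitely generated. In Section 2 we prove
Jacobi's theorem \cite[Theorem 4]{J} in the following form, without quoting any
result other than Zorn's lemma.

\begin{thm}\label{rep}
Let $Q$ be an archimedean quadratic module of $A$ and let $f\in A\setminus Q$.
Then $y(f)\le0$ for some $y\in K_{Q,Y}$.
\end{thm}

The step from here to Theorem \ref{main} is the same as in \cite{MN}.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\bar f=\hat f\circ m$. In case (1), if $\bar f>0$ on $K_{Q,X}$ then
$\hat f>0$ on $K_{Q,Y}$, so $f\in Q$ by Theorem \ref{rep}. In case (2), if
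$\bar f\ge0$ on $K_{Q,X}$ then $\hat f\ge0$ on $K_{Q,Y}$ by continuity, so
Theorem \ref{rep} gives $f+\epsilon\in Q$ for every $\epsilon>0$.
\end{proof}

\begin{rem}\label{earlier} \

(1) The simplest earlier proof of Theorem \ref{rep} that we know of, and the
closest to ours, is Marshall's \cite[Theorem 5.4.4]{M}. Its outline goes back
to Krivine \cite{K} and to Becker and Schwartz \cite{BS}. For quadratic modules
it has four steps.
\begin{itemize}
\item[(a)] A maximal proper quadratic module $M$ satisfies $M\cup-M=A$.
\item[(b)] If $M$ is also archimedean, Dedekind cuts define a map
$A\to\mathbb{R}$, which is shown to be additive and then multiplicative.
\item[(c)] If $\hat f>0$ on $K_{Q,Y}$, then (a) and (b), applied over the
quadratic module generated by $Q$ and $-f$, give a sum of squares $s$ with
$sf-1\in Q$.
\item[(d)] An identity involving $(k-s)^2(f+r)$ lowers the constant $r$ in
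$f+r\in Q$ by a fixed amount. This is repeated until $f\in Q$.
\end{itemize}

(2) We take the use of a maximal module, and the multiplier $(k-s)^2$, from
that proof. Identity \eqref{id} below is a variant of the one in (d). The new
point is to apply it at the greatest lower bound of an element, and with an
\emph{arbitrary} element in place of the sum of squares $s$. It then allows a
whole ideal to be adjoined to the module. As a result the homomorphism appears
as a quotient map, so steps (a) and (b) are not needed. The same lemma
prescribes the value of the homomorphism at $f$, which removes (c) and the
iteration in (d). We are not aware of this argument in the literature.

(3) Other proofs use more machinery. Putinar \cite{P} uses separation and the
spectral theorem. Burgdorf, Scheiderer and Schweighofer
\cite[Theorem 6.2]{BSS} use separation, the Krein--Milman theorem and the
Taylor polynomials of $\sqrt{1-x}$. Cimpri\v c, Marshall and Netzer
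\cite[Theorem 3.1]{CMN} use semiorderings and Hamburger's theorem. Schweighofer
\cite{Sw} and Averkov \cite{A} treat polynomial rings by reduction to P\'olya's
theorem. These last two proofs are constructive, which ours is not.
\end{rem}

Section 2 completes the proof of Theorem \ref{main}. Section 3, which is
independent of it, gives short proofs of the results from \cite{MN} that
produce algebras satisfying the hypotheses of Theorem \ref{main}. Section 4
contains two examples.

\section{Adjoining an ideal}

Let $M$ be a quadratic module of $A$. It is a convex cone, because nonnegative
reals are squares. The formula $a=(\frac{a+1}2)^2-(\frac{a-1}2)^2$ shows that
$M\cap-M$ is an ideal, and in particular that $-1\in M$ forces $M=A$. We call
$M$ \textit{proper} if $-1\notin M$, or equivalently if $M$ contains no
negative real number. If $M$ is proper and archimedean and $a\in A$, put
$$\lambda_M(a):=\sup\{r\in\mathbb{R}\mid a-r\in M\}.$$
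This is a real number: if $n\pm a\in M$, the set contains $-n$ and is bounded
above by $n$. Note that $a-r\in M$ for every $r<\lambda_M(a)$.

\begin{lemma}\label{key}
If $M$ is a proper archimedean quadratic module and $a\in A$, then the
quadratic module $M+(a-\lambda_M(a))A$ is proper.
\end{lemma}

\begin{proof}
Put $b=a-\lambda_M(a)$. If $-1\in M+bA$, then $hb-1\in M$ for some $h\in A$.
Since $M$ is archimedean, we can choose $k\ge2$ with $k-h^2b\in M$, and then
$\epsilon>0$ with $1-\epsilon(k-h)^2\in M$. We also have $b+\epsilon\in M$. So
all four terms on the right of
\begin{equation}\label{id}
k^2b-(k-1)=(k-h)^2(b+\epsilon)+2k(hb-1)+(k-h^2b)+\bigl(1-\epsilon(k-h)^2\bigr)
\end{equation}
lie in $M$. Hence $a-\lambda_M(a)-\frac{k-1}{k^2}\in M$, contrary to the
definition of $\lambda_M(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Since $f\notin Q$, the module $Q$ is proper and $\lambda:=\lambda_Q(f)\le0$. By
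Lemma \ref{key}, $Q+(f-\lambda)A$ is proper. By Zorn's lemma it lies in a
maximal proper quadratic module $M$, which is archimedean because it contains
$Q$. By Lemma \ref{key} and maximality, the ideal $I=M\cap-M$ contains
$a-\lambda_M(a)$ for every $a\in A$. As $1\notin I$, this means that
$A/I=\mathbb{R}$.

Let $y\colon A\to\mathbb{R}$ be the quotient map. For $g\in Q$ the real number
$y(g)$ lies in $g+I\subseteq M$, so it is nonnegative. Thus $y\in K_{Q,Y}$.
Finally $f-\lambda\in I$, so $y(f)=\lambda\le0$.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\begin{rem} \

(1) Suppose $A=\mathbb{R}[h_1,\dots,h_t]$, the case of main interest in
\cite{MN}. Then Zorn's lemma can be dropped. Put
$$M_0=Q+(f-\lambda)A,\qquad \lambda_i=\lambda_{M_{i-1}}(h_i),\qquad
M_i=M_{i-1}+(h_i-\lambda_i)A$$
for $i=1,\dots,t$. By Lemma \ref{key} each $M_i$ is proper. Take $M=M_t$. The
ideal $I=M\cap-M$ contains every $h_i-\lambda_i$, so again $A/I=\mathbb{R}$,
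and the proof ends as before. The point $y$ has coordinates
$(\lambda_1,\dots,\lambda_t)$.

(2) Lemma \ref{key} is an algebraic counterpart of the classical fact that the
greatest lower bound of a bounded self-adjoint operator belongs to its
spectrum. Modules of the form $M+(a-\lambda)A$ also occur in Schm\"udgen's
fibre theorem; see \cite{S} and \cite[Theorem 2.8]{CMN}. Neither fact is used
above.
\end{rem}

\section{Adjoining a function}

We turn to \cite[Propositions 3.1, 3.3 and 3.5]{MN}. The proof of the first of
these shows that a certain restriction map is injective. Observing that it is
even a topological embedding, on the whole space or on two pieces, removes the
case-by-case work with neighborhoods from the other two.

Let $B\subseteq A=B[f]$ be subalgebras of $\mathbb{R}^X$, and let $Q$ be a
quadratic module of $B$. Write $K=K_{Q,Y_B}$, and assume throughout this
section that $m\colon X\to Y_B$ satisfies $\overline{m(X)}=K$. Let $Q'$ be the
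quadratic module of $A$ generated by $Q$ and the extra generators listed below.
These are nonnegative on $X$ in every case, so $K_{Q',X}=X$. Write
$K'=K_{Q',Y_A}$, let $m'\colon X\to K'$ be the evaluation map, and let
$p\colon K'\to K$ be restriction to $B$. Then $p\circ m'=m$.

\begin{lemma}\label{emb}
Let $Z\subseteq K'$. If $\hat f=\varphi\circ p$ on $Z$ for some continuous
$\varphi\colon p(Z)\to\mathbb{R}$, then $p$ maps $Z$ homeomorphically onto
$p(Z)$.
\end{lemma}

\begin{proof}
Any $a\in A$ has the form $\sum_ib_if^i$ with $b_i\in B$. For $y\in Z$ and
$z=p(y)$ we get $y(a)=\sum_i\hat b_i(z)\varphi(z)^i$. So $y$ is determined by
$z$ and depends continuously on it.
\end{proof}

\begin{prop}\label{cont}
Let $g,h,q\in B$, and suppose one of the following holds.
\begin{itemize}
\item[(1)] $f=\sqrt[r]{g}$ with $r$ odd; no extra generators.
\item[(2)] $f=\sqrt[r]{g}$ with $r$ even and $g\ge0$ on $X$; extra generator
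$f$.
\item[(3)] $f=1/g$, where $g$ has no zero on $X$; no extra generators.
\item[(4)] $f=g$ on $\{q\ge0\}$ and $f=h$ on $\{q<0\}$, where $\hat g=\hat h$
at all zeros of $\hat q$ in $K$; extra generators $-q(f-g)^2$ and $q(f-h)^2$.
\end{itemize}
Then $\overline{m'(X)}=K'$. If moreover $m(X)=K$, then $m'(X)=K'$.
\end{prop}

When $m(X)=K$, the condition in (4) just says that $g=h$ at the zeros of $q$ in
$X$.

\begin{proof}
We apply Lemma \ref{emb} to $Z=K'$. In cases (1) and (2) take
$\varphi=\sqrt[r]{\hat g}$, using $f^r=g$ and, in (2), $\hat f\ge0$ on $K'$. In
case (3) take $\varphi=1/\hat g$, using $fg=1$. In case (4) take
$\varphi=\hat g$ where $\hat q\ge0$ and $\varphi=\hat h$ where $\hat q\le0$.
This is well defined and continuous on $K$. The equality
$\hat f=\varphi\circ p$ follows from the extra generators where $\hat q\ne0$,
and from $(f-g)(f-h)=0$ where $\hat q=0$.

So $p$ identifies $K'$ with a subspace of $K$, and $m'(X)$ with $m(X)$. Both
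claims follow.
\end{proof}

\begin{prop}\label{jump}
Let $q\in B$, let $f$ be the characteristic function of $\{q\ge0\}$, and take
the extra generators $qf$ and $q(f-1)$. Then $\overline{m'(X)}=K'$ under either
of the following hypotheses.
\begin{itemize}
\item[(1)] Each zero of $\hat q$ in $K$ lies in the closure of
$K\cap\{\hat q>0\}$ and in the closure of $K\cap\{\hat q<0\}$.
\item[(2)] $X$ is a compact space, the elements of $B$ are continuous, and each
zero of $q$ in $X$ lies in the closure of $\{q<0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Since $f^2=f$, the space $K'$ is the union of the sets $Z_1$ and $Z_0$ on which
$\hat f$ equals $1$ and $0$. They contain $m'(\{q\ge0\})$ and $m'(\{q<0\})$
respectively. By Lemma \ref{emb} and the choice of generators, $p$ embeds $Z_1$
in $K_+:=K\cap\{\hat q\ge0\}$ and $Z_0$ in $K_-:=K\cap\{\hat q\le0\}$. So it is
enough to show that $m(\{q\ge0\})$ is dense in $K_+$ and $m(\{q<0\})$ is dense
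in $K_-$.

In case (1), $m(\{\pm q>0\})$ is dense in the relatively open set
$K\cap\{\pm\hat q>0\}$, which is dense in $K_\pm$. In case (2), $m$ is
continuous and $Y_B$ is Hausdorff, so $m(X)$ is closed and equals $K$. Hence
$K_+=m(\{q\ge0\})$ and $K_-=m(\{q\le0\})\subseteq\overline{m(\{q<0\})}$.
\end{proof}

\section{Examples}

\subsection{}
Let $X=(0,1]$ and $A=\mathbb{R}[t]$, and let $Q$ be generated by $t^3$ and
$1-t^2$. For $j\ge1$ we have $1-t^{2j}\in Q$, and so
$2(1\pm t^j)=(1\pm t^j)^2+(1-t^{2j})\in Q$. Hence $Q$ is archimedean. Since
$K_{Q,Y}=[0,1]$ and $K_{Q,X}=X$, property P2 holds.

Property P1 fails for $f=t$. Indeed, if
$t=\sigma_0+\sigma_1t^3+\sigma_2(1-t^2)$ with sums of squares $\sigma_i$, then
$\sigma_0(0)=\sigma_2(0)=0$, and the right side is divisible by $t^2$. The
construction of Section 2 gives $\lambda_Q(t)=0$ and
$M=Q+tA=\{a\mid a(0)\ge0\}$. So it finds the one point of $K_{Q,Y}$ that is
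missing from $X$.

\subsection{}
In Lemma \ref{key} the archimedean hypothesis cannot be replaced by finiteness
of $\lambda_M(a)$. Let $A=\mathbb{R}[t,t^{-1}]$ and let $M$ be generated by
$t$. All elements of $M$ are nonnegative on $(0,\infty)$, so $M$ is proper and
$\sup\{r\mid t-r\in M\}=0$. But $t$ is a unit, so $M+tA=A$.

\end{document}
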